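# One variable, one division, two stars: the undecidability threshold for the Lambek calculus with Kleene star

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov proved that the infinitary Lambek calculus with Kleene star is $\Pi^0_1$-complete. We prove this for sequents with one variable, one division, no product, and two non-nested occurrences of the star. The result is optimal: with one occurrence of the star, derivability is decidable. Grammars over this small fragment, with one type per letter, generate exactly the co-r.e. languages. We also prove that commutative infinitary action logic is $\Pi^0_1$-complete without additive connectives, already with one variable, implication and star.

## 1. Known and new results

Let $\mathbf L^*_\omega$ be the Lambek calculus with product, two divisions and Kleene star. Empty antecedents are allowed, and the star is axiomatised by an $\omega$-rule. Adding $\wedge$, $\vee$ and constants gives infinitary action logic $\mathbf{ACT}_\omega$.

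### Previous results

Buszkowski [1] and Palka [12] proved that $\mathbf{ACT}_\omega$ is $\Pi^0_1$-complete. Kuznetsov [7] removed the additives $\wedge,\vee$. His hard sequents $(A_1^+\cdot A_2^+)^+\to H$ use both divisions, the product, many variables, and three iterations nested to depth two. Kuznetsov and Ryzhkova [9] proved $\Pi^0_1$-completeness for a system in which iteration occurs only in denominators, but that system has $\wedge$.

The proof in [7] extends Safiullin's theorem [16]: every context-free language without the empty word has a Lambek grammar with one type per letter. The grammars in [7] use both divisions. Vishnikin and Okhotin [17] proved a related theorem for basic categorial grammars, up to a homomorphic encoding of the language.

For the commutative systems with additives, Kuznetsov [8] proved that $\mathbf{CommACT}_\omega$ is $\Pi^0_1$-complete and that its inductive counterpart $\mathbf{CommACT}$ is $\Sigma^0_1$-complete. He left the commutative case without additives open.

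### New results

We write $\Gamma\vdash A$ when $\Gamma\to A$ is derivable. For a family of formulas $(D_a)$ and a word $w=a_1\dots a_n$, we write $D_w$ for the sequence $D_{a_1},\dots,D_{a_n}$.

**Theorem A.** For every co-r.e. language $L\subseteq\Sigma^*$ one can construct formulas $D_a$ ($a\in\Sigma$) and $H$, all in a single variable, such that:

* $w\in L$ if and only if $D_w\vdash H$ in $\mathbf L^*_\omega$, for every $w\in\Sigma^*$;
* the $D_a$ contain only the connective $/$;
* $H$ contains only $/$ and two occurrences of ${}^*$, neither in the scope of the other.

Hence derivability of such sequents is $\Pi^0_1$-complete, and $\mathbf L^*_\omega$-grammars generate exactly the co-r.e. languages.

**Theorem B.** Derivability in $\mathbf L^*_\omega$ is decidable for sequents with at most one occurrence of the star, even with product, both divisions and any number of variables.

The division-free fragment is also decidable, being a fragment of Kleene algebra [5]. So Theorem A is simultaneously optimal in the set of connectives, the number of variables, the number of stars and the star height.

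**Theorem C.** For every context-free language $L$, possibly containing the empty word, one can construct formulas $C_a$ and $H$, using only one variable and $/$, such that $w\in L\iff C_w\vdash H$.

**Theorem D.** For sequents built from one variable, implication and star, derivability in $\mathbf{CommACT}_\omega$ is $\Pi^0_1$-complete, and derivability in $\mathbf{CommACT}$ is $\Sigma^0_1$-complete.

Section 7 of [7] asks five questions. Theorems A and C answer four of them: the power of $\mathbf L^*_\omega$-grammars, grammars with one division, the empty word, and elimination of the product. The remaining question is completeness for language and relational models. We answer it negatively in Section 8. To my knowledge these results are new.

There are two main ideas. The first is a way to simulate a choice between formulas using one division (Section 3). The second is to express non-halting by the quantifier pattern $\forall n\,\exists w\in\Theta^n\,\forall m$ over a context-free condition. Each universal quantifier then costs one star, and the stars need not be nested.

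## 2. Preliminaries

Capital Greek letters denote sequences of formulas, except for the alphabets $\Sigma,\Theta$. The empty sequence is $\Lambda$, and $A^n$ is a sequence of $n$ copies of $A$. We often omit commas.

The calculus has the axioms $A\to A$, cut, and the rules

$$\frac{\Pi\to A\qquad\Gamma,B,\Delta\to C}{\Gamma,B/A,\Pi,\Delta\to C}\qquad \frac{\Gamma,A\to B}{\Gamma\to B/A}\qquad \frac{\Gamma,A,B,\Delta\to C}{\Gamma,A\cdot B,\Delta\to C}\qquad\frac{\Gamma\to A\qquad\Delta\to B}{\Gamma,\Delta\to A\cdot B}$$

$$\frac{(\Gamma,A^n,\Delta\to C)_{n\ge0}}{\Gamma,A^*,\Delta\to C}\qquad\frac{\Pi_1\to A\quad\cdots\quad\Pi_n\to A}{\Pi_1,\dots,\Pi_n\to A^*}\ \ (n\ge0).$$

The rules for $\backslash$ mirror those for $/$. Derivations are well-founded trees. By Palka [12], cut can be eliminated and derivability is in $\Pi^0_1$.

For $\Delta=A_1,\dots,A_k$ put
$$B[\Delta]=(\cdots(B/A_k)/\cdots)/A_1,\qquad B[\Lambda]=B.$$
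A formula $x[\Delta]$, with $x$ a variable, is *headed*. Its *head* is $x$ and its *arguments* are the members of $\Delta$. A formula is *pure* if its only connective is $/$. Pure formulas are headed.

We write $\Gamma\Vdash A_1,\dots,A_k$ if $\Gamma$ splits into consecutive, possibly empty *pieces* $\Gamma_1,\dots,\Gamma_k$ with $\Gamma_i\vdash A_i$. For $k=0$ this means $\Gamma=\Lambda$.

The next lemma is a standard form of proof analysis; compare [7, §5].

**Lemma 1.**

(a) $\Gamma\vdash B[\Delta]$ iff $\Gamma\Delta\vdash B$.

(b) $\Gamma A^*\Delta\vdash C$ iff $\Gamma A^n\Delta\vdash C$ for all $n\ge0$.

(c) Let $\Gamma$ consist of headed formulas and let $x$ be a variable. Then $\Gamma\vdash x$ iff $\Gamma=x[\Delta]\,\Gamma'$ for some $\Delta,\Gamma'$ with $\Gamma'\Vdash\Delta$.

*Proof.* Parts (a) and (b) follow from the rules and from cuts with $B[\Delta]\,\Delta\to B$ and $A^n\to A^*$.

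In (c), "if" follows from the left rule for $/$. For "only if", use induction on a cut-free derivation. The axiom case is clear. Otherwise the last rule derives $\Phi,B/A,\Pi,\Psi\to x$ from $\Pi\to A$ and $\Phi B\Psi\to x$. Since $B$ is headed, the induction hypothesis applies to the second premise.

If $\Phi=\Lambda$, then $B=x[\Delta]$ with $\Psi\Vdash\Delta$. So $B/A=x[A,\Delta]$ and $\Pi\Psi\Vdash A,\Delta$. If $\Phi\ne\Lambda$, then $B$ lies in one of the pieces, and we apply the left rule to that piece. ∎

We use (a) and (c) without further mention. In particular, for a sequence $\Gamma$ of headed formulas and a variable $t$,
$$t[t[A]]\ \Gamma\vdash t\iff\Gamma A\vdash t.\tag{1}$$
Thus the antecedent acts as a queue. The formula $t[t[A]]$ is the pseudo-double negation suggested in [7, §7], following [1].

**Lemma 2.** Let $G=g/g$, with $g$ a variable. Suppose that $\Gamma$ and $A$ are pure, that $G$ is a member of $\Gamma$, and that $g$ occurs in $\Gamma\to A$ only in members of $\Gamma$ equal to $G$. Then $\Gamma\nvdash A$.

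*Proof.* Take a counterexample with the fewest variable occurrences, and write $A=x[\Delta]$, where $x\neq g$. Then $\Gamma\Delta=x[\Delta']\,\Gamma'$ with $\Gamma'\Vdash\Delta'$. A piece of $\Gamma'$ containing $G$ gives a smaller counterexample. ∎

## 3. Choice with one division

Call a finite nonempty family $(A_i)_{i\in R}$ of pure formulas *admissible* if:

* **(A1)** there is a pure formula $U$ with $U\vdash A_i$ for all $i\in R$;
* **(A2)** $A_vA_i\nvdash A_i$ for all $i\in R$ and all nonempty words $v$ over $R$.

Admissibility is preserved by passing to a nonempty subfamily or repeating members. In effective statements, $U$ is supplied with the family.

**Lemma 3 (choice).** Given an admissible family $(A_i)_{i\in R}$, one can construct pure formulas $K_I$, for $\varnothing\ne I\subseteq R$, and a map $H\mapsto H^\sharp$ on formulas, such that for all $H$ and all $n\ge0$,
$$K_{I_1}\cdots K_{I_n}\vdash H^\sharp\iff A_{i_1}\cdots A_{i_n}\vdash H\ \text{ for some } i_1\in I_1,\dots,i_n\in I_n.\tag{2}$$
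The formula $H^\sharp$ is a pure context containing one copy of $H$. The family $(K_I)$ is again admissible.

*Proof.* Choose distinct variables $t,g$ not occurring in $U$ or any $A_i$. Put
$$G=g/g,\qquad W_i=t[t[A_i]],\qquad Z_i=t[A_i,G],\qquad Z=t[U,G],\qquad S_i=t[W_i,Z_i].$$
Fix an order on $R$, and let $S_I$ list the $S_i$ with $i\in I$ in this order. Define
$$K_I=t[S_I,Z],\qquad M=t\big[\,t[t[H]],\,Z\,\big],\qquad H^\sharp=t[M,Z].$$
Call $Z$ and the $Z_i$ *caps*. The intended action of $K_I$ is to remove the cap at the end of the antecedent and append $W_iZ_i$ for one $i\in I$.

Every cap derives $Z$, because $UG\Vdash A_i,G$. Also
$$\Lambda\vdash S_i.\tag{3}$$
Indeed, by (1) this amounts to $Z_iA_i\vdash t$, that is, to $A_i\Vdash A_i,G$. The latter holds because $\Lambda\vdash G$.

**Step 1.** *Let $\Psi$ be a word in the formulas $K_I,M,W_i$, let $Y$ be a cap, and let $\Phi$ be a concatenation of blocks of the forms $A_i$ and $UG$. If $\Psi\,Y\,UG\,\Phi\vdash t$, then $\Psi=\Phi=\Lambda$.*

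Use induction on the length of $\Psi$.

Suppose $\Psi=\Lambda$. Write $Y=t[A,G]$, so that $UG\Phi\Vdash A,G$. By Lemma 2 the first piece contains no $G$. A nonempty sequence of headed formulas that derives $G$ must begin with a formula with head $g$. Hence the second piece is $G\Phi$. From $G\Phi g\vdash g$ we get $\Phi g\vdash g$. A nonempty $\Phi$ would begin with a formula not containing $g$, so $\Phi=\Lambda$.

Suppose $\Psi=W_i\Psi'$. By (1), $\Psi'\,Y\,UG\,(\Phi A_i)\vdash t$. This contradicts the induction hypothesis.

Suppose $\Psi$ begins with some $K_I$ or with $M$. The last argument of this formula is $Z$. So some suffix $\Pi$ of the remaining antecedent satisfies $\Pi\,UG\vdash t$. Since $t$ does not occur in $UG\Phi$, this suffix must contain $Y$. Thus $\Psi'\,Y\,UG\,(\Phi\,UG)\vdash t$ with $\Psi'$ shorter than $\Psi$. This also contradicts the induction hypothesis, and Step 1 is proved.

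We also have $\Lambda\nvdash Z$, since the head of $U$ is not $t$. So the only suffix of $\Psi Y$ that derives $Z$ is $Y$. Consequently
$$K_I\,\Psi\,Y\vdash t\iff\Psi\Vdash S_I,\qquad\qquad M\,\Psi\,Y\vdash t\iff\Psi\vdash t[t[H]].\tag{4}$$

Below, $\kappa$ denotes a word in the formulas $K_I$, and $v$ a word over $R$.

**Step 2.** *No nonempty sequence $\kappa W_v$ derives any $S_j$.*

Suppose $\kappa W_vW_jZ_j\vdash t$, and use induction on the length of $\kappa$.

If $\kappa$ is empty, then $v$ is nonempty, and (1) gives $Z_jA_vA_j\vdash t$. So $A_vA_j\Vdash A_j,G$. The second piece is empty because $g$ occurs in no $A_i$. This contradicts (A2).

If $\kappa=K_I\kappa'$, then (4) gives $\kappa'W_vW_j\Vdash S_I$. Some piece is nonempty. It has the form considered in this step, with fewer $K$'s, contradicting the induction hypothesis.

**Step 3: proof of (2).** Consider a splitting witnessing $\kappa MW_v\Vdash S_I$. By Step 2, every piece not containing $M$ is empty. By (3), empty pieces are always allowed. Hence (4) gives, for every cap $Y$,
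$$K_I\,\kappa\,M\,W_v\,Y\vdash t\iff\kappa\,M\,W_vW_i\,Z_i\vdash t\ \text{ for some }i\in I.$$
Also, by (4) and (1),
$$M\,W_v\,Y\vdash t\iff W_v\,t[H]\vdash t\iff t[H]\,A_v\vdash t\iff A_v\vdash H.$$
The left side of (2) is equivalent to $K_{I_1}\cdots K_{I_n}MZ\vdash t$. Apply the first of these displays $n$ times and then the second.

**Step 4: admissibility.** By (3), $S_IZ\Vdash S_R,Z$. So $K_R\vdash K_I$, which gives (A1).

For (A2), suppose $\kappa K_I\vdash K_I$ with $\kappa$ nonempty. For each $j\in I$, (2) gives $K_I\vdash A_j^\sharp$, so $\kappa K_I\vdash A_j^\sharp$ by cut. By (2) again,
$$A_{v_j}A_{\varphi(j)}\vdash A_j$$
for some nonempty $v_j$ and some $\varphi(j)\in I$. The map $\varphi:I\to I$ has a cycle. Cutting along that cycle gives $A_vA_j\vdash A_j$ with $v$ nonempty, contradicting (A2) for $(A_i)$. ∎

## 4. Three faithful substitutions

Define *left* and *right* formulas by simultaneous induction:

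* a left formula is $x[\Delta]$, where every member of $\Delta$ is a right formula;
* a right formula is $x[\Delta]$, where every member of $\Delta$ is a left formula or is $B^*$ with $B$ pure.

Here $x$ is a variable and $\Delta$ may be empty. A sequent is *simple* if its antecedent consists of left formulas and its succedent is a right formula.

Pure formulas are both left and right. If $H$ is right and $B$ is pure, then $H/B^*$ and $H^\sharp$ are right.

A substitution defined on a finite set $X$ of variables is *faithful* if every simple sequent over $X$ is derivable exactly when its image is.

**Lemma 4.** Let $\sigma(x)=h_x/T_x$ for $x\in X$, where $h_x$ is a variable and $T_x$ is pure. Call a sequence of formulas of the form $h_z[\Delta,T_z]$, with $z\in X$, a *$\sigma$-word*. Suppose that for all $x,y\in X$:

* **(S1)** $\Lambda\nvdash T_x$ and $T_x\nvdash h_x$;
* **(S2)** if $h_x=h_y$, $\Phi$ is a $\sigma$-word and $\Phi T_x\vdash T_y$, then $\Phi=\Lambda$ and $x=y$.

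Then $\sigma$ is faithful.

*Proof.* Substitution preserves derivability. Conversely, suppose that the image of a simple sequent $\Gamma\to x[\Delta]$ is derivable. Use induction on the number of stars in this sequent, and then on its number of variable occurrences.

Suppose some member of $\Delta$ is $B^*$. Replacing it by $B^n$ gives, for each $n$, a simple sequent with fewer stars. By Lemma 1(a,b), their images are derivable. The induction hypothesis and the same lemma finish this case.

Otherwise $\Gamma\Delta$ consists of left formulas, and $\sigma(\Gamma\Delta)\,T_x\vdash h_x$. By (S1), $\Gamma\Delta$ is nonempty. Write it as $y[C_1,\dots,C_k]\,\Gamma'$. Then $h_y=h_x$ and
$$\sigma(\Gamma')\,T_x\Vdash\sigma(C_1),\dots,\sigma(C_k),T_y.$$
The last piece is nonempty by (S1). By (S2) it is exactly $T_x$, and $x=y$. The induction hypothesis applied to the other pieces gives $\Gamma'\Vdash C_1,\dots,C_k$. Hence $\Gamma\Delta\vdash x$. ∎

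**Lemma 5.** The following substitutions are faithful:

1. $\rho(x)=x/o$, where $o\notin X$ is a variable;
2. $\tau(x)=p/(q/(x/x))$, where $p,q\notin X$ are distinct variables;
3. $\pi(x_i)=p/(p[p^i])$, where $X=\{x_i:N<i\le2N\}$ and $N\ge1$.

*Proof.* For $\rho$ and $\tau$, condition (S1) and the conclusion $\Phi=\Lambda$ in (S2) follow by comparing heads. For $\rho$, the assumption $h_x=h_y$ already says $x=y$. For $\tau$, from $T_x\vdash T_y$ we get $y/y\vdash x/x$, so $x=y$.

For $\pi$, put $T_i=p[p^i]$. We have $p^l\vdash p$ iff $l=1$, and therefore $T_i\,p^l\vdash p$ iff $l=i$. Since $i\ge2$, this gives (S1). Condition (S2) follows from this claim:

> If $\Phi$ is a $\pi$-word, $l>N$ and $\Phi\,T_i\,p^l\vdash p$, then $\Phi=\Lambda$ and $l=i$.

Use induction on the length of $\Phi$. The empty case has been checked. Otherwise the first formula of $\Phi$ has last argument $T_j$ for some $j$. So a suffix $\Pi$ of the remaining antecedent satisfies $\Pi\,p^j\vdash p$. Since $j\ge2$, this suffix must include the displayed $T_i$. Thus $\Phi'\,T_i\,p^{l+j}\vdash p$ with $\Phi'$ shorter than $\Phi$. The induction hypothesis gives $l+j=i$, which is impossible because $l+j>2N$. ∎

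One-variable substitutions for the star-free calculus with one division were given in [6]. Part 3 is the version with stars that we need.

## 5. Context-free languages

**Proposition 6.** For every context-free $L\subseteq\Sigma^*$ one can construct an admissible family $(C_a)_{a\in\Sigma}$ and a pure formula $H$ such that $w\in L\iff C_w\vdash H$ for all $w\in\Sigma^*$.

*Proof.* First suppose that $L$ does not contain the empty word. By the double Greibach normal form theorem [15, 3], one can construct a grammar for $L$ in which every right-hand side begins and ends with a terminal. A single terminal is allowed.

For each $b\in\Sigma$ add a new *barred* nonterminal $\bar b$, whose only rule is $\bar b\Rightarrow b$. Replace each terminal that is not the first symbol of its right-hand side by its barred version. Every rule now has the form
$$r:\quad x\Rightarrow a\,y_1\dots y_k,\qquad\text{with $y_k$ barred if }k>0.$$
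Let $I(a)$ be the set of rules whose terminal is $a$. It is nonempty. Let $s$ be the start symbol.

Treat the nonterminals as variables, and give rule $r$ its usual categorial type $B_r=x[y_1,\dots,y_k]$, as in Gaifman's construction (see [7, §3]).

A *tree of type $x$* is a finite ordered tree whose root has a label $x[y_1,\dots,y_k]$, with $k\ge0$, and whose $k$ immediate subtrees have types $y_1,\dots,y_k$. By Lemma 1(c) and induction on length, a sequence of such labels derives $x$ exactly when it is the preorder listing of a tree of type $x$. Trees labelled by the $B_r$ correspond to derivation trees of the grammar. Therefore
$$a_1\dots a_n\in L\iff B_{r_1}\cdots B_{r_n}\vdash s\ \text{ for some }r_j\in I(a_j).\tag{5}$$

The family $(B_r)$ satisfies (A2). Indeed, suppose $B_vB_r\vdash B_r$, with $v$ nonempty and $B_r=x[y_1,\dots,y_k]$. Then $B_vB_r\,y_1\cdots y_k$ lists a tree of type $x$. The displayed $B_r$ is not the root. It has $k$ children, so its subtree reaches the end of the listing. It is therefore the last child of its parent, and so $x$ is barred. But then the root, labelled by the first formula of $B_v$, has no children. This is a contradiction.

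To obtain (A1) as well, put
$$N_x=\tau(\rho(x))=\tau(x)/\tau(o),\qquad A_r=\tau(\rho(B_r))=N_x[N_{y_1},\dots,N_{y_k}].$$
By Lemma 5, the family $(A_r)$ satisfies (A2), and (5) holds with $A_r,N_s$ in place of $B_r,s$.

Let $\Xi$ list the formulas $x/x$, where $x$ ranges over the nonterminals and $o$. Since $\Lambda\vdash x/x$, we have $q[\Xi]\vdash q/(x/x)\vdash q$. Hence $p/q\vdash\tau(x)\vdash p/(q[\Xi])$. Define
$$N^-=(p/q)/\tau(o),\qquad N^+=\big(p/(q[\Xi])\big)/\tau(o).$$
Then $N^-\vdash N_x\vdash N^+$ for every nonterminal $x$, and $\Lambda\vdash N^+$.

Let $m$ be the largest $k$ occurring in a rule, and put $U=N^-[(N^+)^m]$. For every rule $r$ we have $N_{y_1}\cdots N_{y_k}\Vdash(N^+)^m$, using empty pieces where necessary. Thus $U\,N_{y_1}\cdots N_{y_k}\vdash N_x$, that is, $U\vdash A_r$.

So $(A_r)$ is admissible. Apply Lemma 3, and take $C_a=K_{I(a)}$ and $H=N_s^\sharp$.

For arbitrary $L$, apply this construction to $Le$, where $e$ is a new letter. Then replace $H$ by $H/C_e$. ∎

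**Proof of Theorem C.** Rename the variables in Proposition 6 and apply $\pi$. ∎

## 6. The threshold

We use a prefix version of Hartmanis's encoding of computations by two context-free languages (see [4, §8.6]).

**Lemma 7.** For every co-r.e. $L\subseteq\Sigma^*$ one can construct an alphabet $\Theta$ disjoint from $\Sigma$, and context-free languages $L_0,L_1$ over $\Sigma\cup\Theta$, such that for all $u\in\Sigma^*$,
$$u\in L\iff\forall n\ \exists w\in\Theta^n:\ uw\in L_0\cap L_1.$$

*Proof.* Take a deterministic one-tape Turing machine that halts exactly on the inputs outside $L$. Write its configurations in the usual way, over an alphabet disjoint from $\Sigma$. Let $\Theta$ be this alphabet together with a separator $\#$.

Let $c'$ denote the successor of a configuration $c$, when it exists. For $u\in\Sigma^*$, let $u'$ be the initial configuration on input $u$. Write $c^{\mathrm R}$ for the reversal of $c$. The languages
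$$P=\{c\#(c')^{\mathrm R}\#\},\qquad Q=\{c^{\mathrm R}\#c'\#\},$$
where $c$ ranges over the inputs and the non-halting configurations, are effectively context-free. Indeed, a pushdown automaton can compare the two blocks, which differ only by a local change or by the initial recoding.

Let $L_0$ and $L_1$ be the sets of prefixes of words in $P^*$ and in $\Sigma^*\#Q^*$, respectively. They are effectively context-free too.

Put $c_0=u$ and $c_{i+1}=c_i'$. The *history* of $u$ is the finite or infinite word
$$c_0\#c_1^{\mathrm R}\#c_2\#c_3^{\mathrm R}\#\cdots.$$
If $u\in L$, the history is infinite and all its finite prefixes lie in $L_0\cap L_1$.

Conversely, let $uw\in L_0\cap L_1$, with $w$ a nonempty word over $\Theta$. Membership in $L_1$ forces $w$ to begin with $\#$. Write $uw=d_0\#d_1\#\cdots\#d_k$ with $\#$-free blocks, so that $d_0=u$.

Suppose $i<k$ and $d_i$ is block $i$ of the history. Use membership in $L_0$ if $i$ is even, and in $L_1$ if $i$ is odd. It shows that $c_{i+1}$ exists and that $d_{i+1}$ is block $i+1$ of the history, or a prefix of that block when $i+1=k$. By induction, $uw$ is a prefix of the history. If such $w$ exist with arbitrarily large length, the history is infinite, so $u\in L$. ∎

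**Proof of Theorem A.** Take $\Theta,L_0,L_1$ from Lemma 7 and a new letter $b$. Apply Proposition 6 to
$$L'=L_0\cup L_1\,b\,b^*.$$
This gives an admissible family $(C_a)$, indexed by $\Sigma\cup\Theta\cup\{b\}$, and a pure formula $H_0$.

Put $H_1=H_0/C_b^*$. For every word $v$ over $\Sigma\cup\Theta$, Lemma 1(a,b) gives
$$C_v\vdash H_1\iff\forall m\ (vb^m\in L')\iff v\in L_0\cap L_1.$$

Now apply Lemma 3 to the family $(C_a)$, and put
$$D_a=K_{\{a\}}\quad(a\in\Sigma),\qquad H=H_1^\sharp/K_\Theta^*.$$
For $u\in\Sigma^*$,
$$\begin{aligned}D_u\vdash H&\iff\forall n:\ D_u\,K_\Theta^{\,n}\vdash H_1^\sharp\\&\iff\forall n\ \exists w\in\Theta^n:\ C_{uw}\vdash H_1\\&\iff u\in L.\end{aligned}$$

The $D_a$ are pure. The only stars in $H$ are one occurrence each of $C_b^*$ and $K_\Theta^*$, and both $C_b$ and $K_\Theta$ are pure. The sequents $D_u\to H$ are simple. Renaming the variables and applying $\pi$ therefore preserves the equivalence and leaves a single variable.

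Taking $L$ to be $\Pi^0_1$-complete gives the lower bound. The upper bound is Palka's. Finally, membership in the language of any $\mathbf L^*_\omega$-grammar is a computably given finite disjunction of derivability statements, so that language is co-r.e. ∎

**Proof of Theorem B.** We use two known effective results:

* Every star-free Lambek grammar, also with empty antecedents allowed, can be converted into an equivalent context-free grammar (Pentus [13]; see [7, §3]).
* Every context-free grammar over one letter can be converted into an equivalent finite automaton (a case of Parikh's theorem).

Together they decide, for star-free $A$ and $C$, whether $A^n\vdash C$ for all $n\ge1$. The case $n=0$ is decided by finite cut-free proof search.

Now decide sequents with at most one star by recursion on the number of connectives.

Suppose the sequent is $\Gamma,A^*,\Delta\to B$. Then $\Gamma,A,\Delta,B$ are star-free. Use the invertible right rules for the divisions to move $\Gamma$ and $\Delta$ into the succedent. By Lemma 1(b), the result is an instance of the problem just solved.

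Otherwise the last rule of a cut-free derivation is not the $\omega$-rule. In the right rule for the star, premises with empty antecedents can be omitted. So there are finitely many possible last steps. Each of their premises has fewer connectives and at most one star, and the recursion applies. ∎

## 7. The commutative case

In this section antecedents are multisets, and $B/A$ is the implication $A\multimap B$. We use the following facts from [8].

* Derivability in $\mathbf{CommACT}_\omega$ is in $\Pi^0_1$.
* $\mathbf{CommACT}_\omega$ is sound for commutative $*$-continuous action lattices. These include the powerset of any commutative monoid, with elementwise product, $Y/X=\{m:mX\subseteq Y\}$ and $X^*=\bigcup_nX^n$.
* $\mathbf{CommACT}$ is the r.e. subsystem that axiomatises all commutative action lattices. In particular, it proves the laws of Kleene algebra.

As in [8], which builds on Lincoln et al. [10], we encode non-halting of counter machines. The new point is that stars replace both additive connectives.

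### 7.1. A game

Fix a deterministic counter machine with initial state $q_0$, input counter $a_0$ and halting state $h$. Every other state has one instruction, which is an increment or a test. Every r.e. subset of $\mathbb N$ is the halting set of such a machine [11].

We use three kinds of variables, collectively called *atoms*:

* *states*: the machine states, and a new state $\hat q$ for each test state $q$;
* *counters*;
* *flags*: a flag $z_a$ for each counter $a$, and one further flag $y$.

A *position* is a commutative monomial in the atoms containing exactly one occurrence of a state. A *pattern* is a list of atoms and starred atoms. It denotes a set of monomials in the usual way.

The *moves* $\alpha\rightsquigarrow\beta$ are the following.

* For "in state $q$, increment $a$ and go to $q'$", the move $q\rightsquigarrow q'a$.
* For "in state $q$, if $a>0$ then decrement $a$ and go to $q'$, else go to $q''$", the moves
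$$qa\rightsquigarrow q',\qquad q\rightsquigarrow\hat q\,z_a^*,\qquad\hat q\rightsquigarrow q''y^*.$$
* For every state $s\ne h$ and flag $z$, the *idle* move $sz\rightsquigarrow sz$.

The *targets* are the patterns $s\,x_1^*\cdots x_l^*$ in which $s$ is any state and the list $x_1,\dots,x_l$ is one of the following:

* all counters, together with $y$;
* for some counter $a$, all counters other than $a$, together with $z_a$.

In one round, Prover writes the current position as $\alpha\mu$ for some move $\alpha\rightsquigarrow\beta$. Refuter then chooses the next position from the set $\mu\beta$. Prover wins the $n$-round game if she completes $n$ rounds and ends in a target.

Let $V_n$ be her set of winning positions. Thus $V_0$ is the union of the targets, and
$$V_{n+1}=\{\alpha\mu:\ \alpha\rightsquigarrow\beta\text{ is a move and }\mu\beta\subseteq V_n\}.$$
No position containing $h$ belongs to any $V_{n+1}$.

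**Lemma 8.** The machine runs forever on input $j$ iff $q_0a_0^j\in V_n$ for all $n$.

*Proof.* Suppose the machine runs forever. Prover uses the *honest strategy*: she follows the run until a flag appears, and then idles forever. At most one kind of flag ever appears, and $z_a$ appears only when $a$ is zero. So all positions reached lie in $V_0$.

Suppose the machine halts after $k$ steps. Refuter adds no flags while Prover follows the run. Within $2k$ rounds she either reaches $h$, where she has no move, or plays $q\rightsquigarrow\hat qz_a^*$ with $a>0$.

In the second case Refuter adds one $z_a$. If she later leaves $\hat q$, he adds one $y$. Flags are never removed. So every position after the false test contains $z_a$ together with $a$ or $y$, and lies outside $V_0$. Thus $q_0a_0^j\notin V_{2k+1}$. ∎

### 7.2. Encoding the game

Let $f$ be a new variable, and write $\neg\Gamma=f[\Gamma]$. For lists $\Gamma_1,\dots,\Gamma_k$ put
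$$\mathrm{Ch}(\Gamma_1;\dots;\Gamma_k)=f\big[(\neg\neg\Gamma_1)^*,\dots,(\neg\neg\Gamma_k)^*\big].$$
Exchange gives $\Gamma_i\vdash\neg\neg\Gamma_i$, and $\Lambda$ derives every starred formula. So in both commutative systems
$$\mathrm{Ch}(\Gamma_1;\dots;\Gamma_k),\ \Gamma_i\vdash f.\tag{6}$$

Let $E$ be $\mathrm{Ch}$ applied to the lists $(\alpha,\neg\beta)$, one for each move $\alpha\rightsquigarrow\beta$. Let $T$ be $\mathrm{Ch}$ applied to the targets. Consider the sequent
$$\mathcal S_j:\qquad E^*,\ T,\ q_0,\ a_0^j\to f.$$

**Lemma 9.** If the machine runs forever on input $j$, then $\mathcal S_j$ is derivable in $\mathbf{CommACT}_\omega$. If the run repeats a configuration, then $\mathcal S_j$ is derivable in $\mathbf{CommACT}$.

*Proof.* We show by induction that $\nu\in V_n$ implies $E^n,T,\nu\vdash f$. For $n=0$, use (6) and invert the $\omega$-rule.

For the step, let $\nu=\alpha\mu$ with $\mu\beta\subseteq V_n$. The induction hypothesis gives $E^n,T,\mu,\beta\vdash f$, using the $\omega$-rule if $\beta$ contains a star. So $E^n,T,\mu\vdash\neg\beta$. Cut with $E,\alpha,\neg\beta\vdash f$, which is an instance of (6).

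Lemma 8 and the $\omega$-rule now give the first assertion.

Suppose the run repeats a configuration. Then the set of positions reachable under the honest strategy is a finite union of patterns of the forms $\mu$ and $\mu zz^*$, where $\mu$ is a flag-free position and $z$ is a flag. Let $J$ be the disjunction of the products of these patterns. We now reason in $\mathbf{CommACT}$.

Each such pattern $\gamma$ derives the product of a target. Hence $T,\gamma\vdash f$ by (6), and so $T\vdash\neg J$.

The honest strategy prescribes a single move $\alpha\rightsquigarrow\beta$ on all of $\gamma$. Write $\gamma=\alpha\gamma'$. Using $z^*=1\vee zz^*$, we have $\gamma',\beta\vdash J$. So $\neg J,\gamma'\vdash\neg\beta$, and (6) gives $E,\neg J,\gamma\vdash f$. Since this holds for each $\gamma$, we get $E,\neg J\vdash\neg J$.

Star induction now gives $E^*,T\vdash\neg J$. As $q_0,a_0^j\vdash J$, the sequent $\mathcal S_j$ follows. ∎

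For the converse we use a model. Let $\mathcal M$ be the free commutative monoid on the atoms and one further generator $c$. Put
$$F=\{m\in\mathcal M:\text{the number of state occurrences in }m\text{ is not }1\}\ \cup\ \{c^n\nu:n\ge0,\ \nu\in V_n\}.$$
Define a valuation $v$ in the powerset of $\mathcal M$ by $v(f)=F$ and $v(x)=\{x\}$ for each atom $x$. A list is interpreted as a product.

**Lemma 10.** If $\mathcal S_j$ is true under $v$, then the machine runs forever on input $j$.

*Proof.* Let $\Gamma_1,\dots,\Gamma_k$ be the lists defining $E$, or those defining $T$. Every element of $v(\Gamma_i)$ contains a state, so $ch\in v(\neg\Gamma_i)$. If $m$ contains no state, then $chm\notin F$, because $h$ has no moves. Therefore every element of $v(\neg\neg\Gamma_i)$ contains a state.

We claim that for $e\in\{1,c\}$,
$$e\,v(\Gamma_i)\subseteq F\text{ for all }i\quad\Longrightarrow\quad e\in v(\mathrm{Ch}(\Gamma_1;\dots;\Gamma_k)).\tag{7}$$
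To see this, multiply $e$ by finitely many elements of the sets $v(\neg\neg\Gamma_i)$. With no factors, the result contains no state. With at least two factors, it contains at least two state occurrences. With exactly one factor, use $e\in v(\neg\Gamma_i)$. In each case the result lies in $F$, proving (7).

The targets lie in $V_0\subseteq F$. So (7) gives $1\in v(T)$.

Next, let $\alpha\rightsquigarrow\beta$ be a move and let $m\in v(\neg\beta)$. If $m$ contains a state, then $c\alpha m$ has at least two state occurrences and lies in $F$. Otherwise write $m=c^n\mu$, with $\mu$ free of $c$. Then $m\beta\subseteq F$ says that $\mu\beta\subseteq V_n$. So $\alpha\mu\in V_{n+1}$, and again $c\alpha m\in F$. By (7), $c\in v(E)$.

If $\mathcal S_j$ is true, it follows that $c^nq_0a_0^j\in F$ for every $n$. Apply Lemma 8. ∎

### 7.3. One variable

List the atoms as $x_1,\dots,x_r$, and put $x_0=f$ and $N=2r+2$. Define the substitution
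$$\lambda(x_i)=p[p^{N-i}]\qquad(0\le i\le r).$$

**Lemma 11.** If $\lambda(\mathcal S_j)$ is derivable in $\mathbf{CommACT}_\omega$, then $\mathcal S_j$ is true under $v$.

*Proof.* Work in the monoid $\mathcal M\times(\mathbb N,+)$, and call the second coordinate the *degree*. For a subset $X$, write $X_d=\{m:(m,d)\in X\}$. Define $v'(p)=P$ by
$$P_1=\{1\},\qquad P_{N-i}=v(x_i)\ \ (0\le i\le r),\qquad P_d=\mathcal M\ \ (d>N),$$
with all other $P_d$ empty.

Let $k\ge N-r=r+2$. The set $P^k$ contains $(1,k)$. Each of its other elements has degree at least $(k-1)+(r+2)>N$. Since $P$ contains everything of degree greater than $N$,
$$(P/P^k)_d=P_{d+k}.$$
Hence $v'(\lambda(x_i))_0=v(x_i)$ for all $i$. Moreover, $F'=v'(\lambda(f))$ contains every element of positive degree. So $(F'/X)_0=F/X_0$ for every $X$.

The map $X\mapsto X_0$ also preserves products, stars and inclusions. Every formula $B$ of $\mathcal S_j$ is built from the $x_i$ using the star and the operation $\Gamma\mapsto f[\Gamma]$. By induction, $v'(\lambda(B))_0=v(B)$.

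By soundness, $\lambda(\mathcal S_j)$ is true under $v'$. Taking degree-zero parts shows that $\mathcal S_j$ is true under $v$. ∎

**Proof of Theorem D.** Both systems are closed under substitution. By Lemmas 9–11, $\lambda(\mathcal S_j)$ is derivable in $\mathbf{CommACT}_\omega$ exactly when the machine runs forever on $j$. Choosing a machine with a $\Sigma^0_1$-complete halting set proves the first assertion.

For the second we use effective inseparability, as in [8]. There are disjoint r.e. sets $X_0,X_1$ that are effectively inseparable. Every r.e. set containing $X_1$ and disjoint from $X_0$ is then creative, and hence $\Sigma^0_1$-complete by Myhill's theorem [14].

Choose a counter machine that halts on inputs in $X_0$ and repeats a configuration on inputs in $X_1$. It can search both enumerations, halting if it finds the input in $X_0$, and repeatedly testing an unused counter if it finds the input in $X_1$. By Lemmas 9–11, the r.e. set
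$$\{j:\lambda(\mathcal S_j)\text{ is derivable in }\mathbf{CommACT}\}$$
contains $X_1$ and is disjoint from $X_0$. It is therefore $\Sigma^0_1$-complete. ∎

## 8. Incompleteness

Incompleteness for language and relational models was known once $\wedge$ is added (see [7, §6] and [9]). It already occurs in $\mathbf L^*_\omega$. The example uses idempotence of subsets of the unit, which also underlies Buszkowski's incompleteness example with the unit constant [2].

**Proposition 12.** The sequent
$$p/p^*,\ \ p,\ \ p\backslash(p\cdot p)^*\ \to\ p\cdot p\cdot p^*$$
is true in every algebra of languages, of regular languages, and of all binary relations on a set. It is not derivable in $\mathbf L^*_\omega$.

*Proof.* In such an algebra, let $P$ interpret $p$, let $X$ interpret the antecedent, and let $\mathbf 1$ be the unit. Then
$$X\subseteq(P/P^*)(PP)^*\subseteq P,\qquad X\subseteq P\,\big(P\backslash(PP)^*\big)\subseteq(PP)^*.$$
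So $X\subseteq(P\cap\mathbf 1)\cup PPP^*$. Since $P\cap\mathbf 1$ is idempotent, it is contained in $PP$. Thus the sequent is true.

For non-derivability, use the complete residuated lattice $\mathbb Z\cup\{\pm\infty\}$. Its order is the usual one, its product is addition with $-\infty$ absorbing, and its star is the supremum of the powers. Put $p=-1$. Then $p^*=(p\cdot p)^*=0$. The antecedent has value $-1-1+1=-1$, while the succedent has value $-2$. By soundness, the sequent is not derivable. ∎

**Scope.** Lemma 3 uses empty antecedents, so we make no claim about the calculus with Lambek's non-emptiness restriction. The $\mathbf{CommACT}$ part of Theorem D concerns additive-free *sequents*; their derivations in Lemma 9 use $\vee$. It does not settle the weaker inductive system in which additives are also forbidden inside derivations. For the infinitary systems, cut elimination removes this distinction.
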